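# The Parametrised Complexity of Counting Trimmed Sub-Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a hypergraph is restricted to a vertex set, the edges that leave the set can be dropped or trimmed. Bressan, Brinkmann, Dell, Roth, and Wellnitz [SODA 2026] studied pattern counting under both conventions. For trimming, they showed that the homomorphism-basis method breaks down, and they left the complexity open. We settle it for every recursively enumerable family of patterns. Counting induced trimmed copies is fixed-parameter tractable if the family has bounded VC-dimension and bounded *linkage number*, a flow invariant of the symmetric differences of edges. Otherwise it is #W[1]-hard. We also classify the counting of trimmed homomorphisms and of non-induced trimmed copies. None of our lower bounds uses the Exponential Time Hypothesis.

On the technical side, we give a basis in which complexity monotonicity holds again. The algorithm rests on an entropy inequality that turns fractional separators into cuts of constant cost whenever the VC-dimension is bounded.

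## 1 Introduction

For a hypergraph $G$ and $X\subseteq V(G)$, let $G\langle X\rangle$ be the hypergraph on $X$ whose edges are the non-empty sets $e\cap X$ with $e\in E(G)$. This is the *induced trimmed sub-hypergraph* on $X$. For a family $\mathcal H$, the problem $\#\mathrm{IndTrimSub}(\mathcal H)$ takes $H\in\mathcal H$ and $G$, and asks for the number of sets $X$ with $G\langle X\rangle\cong H$. The parameter is $|H|=|V(H)|$.

The problem includes counting shattered sets. After transposing the incidence matrix, it asks for the number of ways to pick $k$ members of an indexed set family with a prescribed Venn diagram.

Bressan, Brinkmann, Dell, Roth, and Wellnitz [BBDRW26] found three obstacles to analysing it. Complexity monotonicity fails for trimmed homomorphisms. These homomorphisms admit no efficient associative product unless FPT = #W[2]. Finally, ordinary homomorphism counts cannot express trimmed counts. They concluded that a new basis or a new method is needed for the following question.

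> For which families $\mathcal H$ is $\#\mathrm{IndTrimSub}(\mathcal H)$ fixed-parameter tractable?

The answer involves two invariants. The *rows* of $H=(V,E)$ are the members of $P=E\cup\{\varnothing\}$, and $\operatorname{vc}(H)$ is the VC-dimension of $P$. A *difference* is a set $p\triangle q$ for distinct rows $p,q$. A *route* is a union of differences whose intersection graph is connected.

**Definition.** The *linkage number* $\operatorname{lk}(H)$ is the largest $\lambda$ for which there is a random triple $(a,b,R)$ such that

- $a$ and $b$ are independent, identically distributed vertices,
- $R$ is a route containing $a$ and $b$, and
- $\Pr[v\in R]\le 1/\lambda$ for every $v\in V$.

The maximum exists by compactness. For edgeless $H$ we put $\operatorname{lk}(H)=0$.

**Main Theorem 1.** *Let $\mathcal H$ be a recursively enumerable family of hypergraphs.*

- *If $\operatorname{vc}(\mathcal H)<\infty$ and $\operatorname{lk}(\mathcal H)<\infty$, then $\#\mathrm{IndTrimSub}(\mathcal H)$ is fixed-parameter tractable.*
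- *Otherwise, $\#\mathrm{IndTrimSub}(\mathcal H)$ is #W[1]-hard.*

Two further trimmed problems appear in [BBDRW26]. The problem $\#\mathrm{TrimSub}$ counts the copies of $H$ obtained from some $G\langle X\rangle$ by deleting edges. The problem $\#\mathrm{TrimHom}$ counts the maps $\varphi\colon V(H)\to V(G)$ that send every edge to an edge of $G\langle\operatorname{img}\varphi\rangle$.

**Main Theorem 2.** *Let $\mathcal H$ be a recursively enumerable family of hypergraphs. If the members of $\mathcal H$ that have an edge are of bounded size, then $\#\mathrm{TrimSub}(\mathcal H)$ and $\#\mathrm{TrimHom}(\mathcal H)$ are solvable in polynomial time. Otherwise, both are #W[2]-hard.*

#### Discussion of our result for #IndTrimSub

Neither condition in Main Theorem 1 implies the other.

- *Sunflowers are hard.* A sunflower with $s$ non-empty petals has VC-dimension at most one. Any two petals form a difference, so its linkage number is at least $s/3$.
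- *Hadamard patterns are hard.* Let $V=\mathbb F_2^t\setminus\{0\}$, with edges $\{x:\langle a,x\rangle=1\}$ for $a\ne0$. Every difference contains more than half of $V$, so $\operatorname{lk}\le2$. However, $\operatorname{vc}=t$.
- *Tree patterns are easy.* Take a rooted tree with at most $\Delta$ children per node, and let the edges be the paths starting at the root. Then $\operatorname{vc}\le1$. With probability at least $1/2$, the route contains the weighted centroid or one of its children, so $\operatorname{lk}\le2(\Delta+1)$.

A pattern with $b$ edges has at most $2^b$ classes of twin vertices, so both invariants are at most $2^b$. By the sunflower lemma, a family of bounded rank is therefore tractable exactly when its number of edges is bounded, unless FPT = #W[1]. For unbounded rank, the tree patterns show that there are many more tractable families.

The exponent of our algorithm depends only on the two bounds. We make no attempt to optimise it.

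#### Organisation of the paper

Section 2 outlines the proofs, and Section 3 fixes notation. Section 4 introduces the new basis. Sections 5 and 6 prove the two parts of Main Theorem 1, and Section 7 proves Main Theorem 2.

#### Related work

**Trimmed patterns.** The closest work is [BBDRW26]. It shows that, for patterns consisting of one spanning edge, #TrimHom is #W[2]-hard while #IndTrimSub is easy. Trimming is also the convention used for hypergraphlets in [BCF26]. Venn-diagram motifs were introduced by Lee, Ko, and Shin [LKS20]. Krishnakumar and Roth [KR26] partially classify motifs of unbounded order with the rank of the host as an additional parameter. Our hosts are unrestricted. Coordinatewise vector problems of fixed arity are classified, in a fine-grained sense, in [BFK19].

**Unbounded rank.** The duality between fractional separators and concurrent flows is central to Marx's work [Mar13], and we use it in the same spirit. The lower bounds in [Mar13] and the main dichotomies in [BBDRW26] assume ETH, which has since been reported false (see [Gas26]). Lanzinger [Lan26] reproved Marx's dichotomy under FPT ≠ W[1] by cutting vertex names into digits. Our final reduction uses this device as well.

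## 2 Technical overview

**The trace basis.** View each host vertex as its incidence vector. Our basis functions count tuples of vectors whose trace in every coordinate belongs to a fixed set $F$. They are multiplicative under concatenation, which restores complexity monotonicity in the sense of [CDM17]. Counting $H$ amounts to evaluating these functions for all $F$ with $\varnothing\in F\subseteq P$.

**Upper bounds.** Bounded linkage gives fractional separators. Unlike in a constraint satisfaction problem, the information crossing a cut is not made of variables that individual constraints can read. It may only be recoverable from several vectors jointly. We nevertheless show that some cut has constant entropy, measured in units of the entropy of one vector. The proof repeatedly halves a sample of the vectors and restores a Markov property, as in the copy construction of Zhang and Yeung [ZY98].

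We then build a recursion tree from the pattern alone. As in cop decompositions [AGGNT19], old cuts are tracked by disjoint connected regions. Inclusion–exclusion over nested cuts gives exact counts. The required tables are found by iterative compression [RSV04] over the edges of the host.

**Lower bounds.** Large linkage lets us route a grid with constant congestion. A difference transmits a bit only if the rows around it do not form a product. We destroy all such products by deleting rows. Each round of deletions raises the dimension of the remaining products, so the VC-dimension bounds the number of rounds.

## 3 Preliminaries

Reductions are parametrised Turing reductions. Entropy and mutual information are denoted by $\mathbb H$ and $\mathbb I$. We use the following known results.

- A set system of VC-dimension $d$ has at most $\sum_{i\le d}\binom ki\le(k+1)^d$ traces on any $k$ points [Sau72]. Hence the differences have at most $(k+1)^{2d}$ traces.
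- For every set system and probability measure, all sets of measure at least $\varepsilon$ can be hit by a number of points bounded in terms of $\varepsilon$ and the VC-dimension [HW87].
- Every sufficiently large graph of edge density at least $1/20$ contains $K_{g,g}$ [KST54].
- Counting homomorphisms from the $k\times k$ grid is #W[1]-hard [DJ04].

**Flows.** A *flow* is a non-negative measure on triples $(a,b,R)$, where $R$ is a route containing $a$ and $b$. The *load* of $v$ is the mass of the triples with $v\in R$. Any two non-isolated vertices lie in a common difference. The next lemma uses two-phase routing [VB81].

**Lemma 3.1.** *Let $\nu$ be a distribution on $V$. If a flow has mass at least $9/10$ and its $(a,b)$-marginal is at most $\nu\times\nu$, then some vertex has load at least $1/(9\operatorname{lk}(H))$.*

*Proof.* Let $g(a,b)\in[0,1]$ be the density of the marginal. Call $a$ good if $\sum_c\nu(c)g(a,c)\ge2/3$. The good vertices have measure at least $7/10$.

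Draw $a$ and $b$ independently from $\nu$ conditioned on being good. The measure $\nu(c)\min\{g(a,c),g(b,c)\}$ has mass at least $1/3$. Draw $c$ from its normalisation, and unite random routes of the flow for $(a,c)$ and $(b,c)$. Each load grows by a factor of at most $2\cdot3\cdot10/7<9$. The claim follows from the definition of $\operatorname{lk}$. ∎

**Solutions.** For $\varphi\colon[m]\to P$ and $v\in V$, define $\varphi_v\in\{0,1\}^m$ by $\varphi_v(j)=[v\in\varphi(j)]$. Given lists $L_v\subseteq\{0,1\}^m$, the map $\varphi$ is a *solution* if $\varphi_v\in L_v$ for all $v$.

**Boundaries.** Put $\Omega=V\sqcup P$. The *support* of a pair of distinct rows is $\{p,q\}\cup(p\triangle q)\subseteq\Omega$. The pair *crosses* $X\subseteq\Omega$ if its support meets both $X$ and $\Omega\setminus X$.

Write $p\sim_Xq$ if $p=q$ or the support lies in $X$. This is an equivalence relation, and so is the union of such relations for disjoint sets. Let $\pi_X(p)$ be the class of $p$ under the union of $\sim_X$ and $\sim_{\Omega\setminus X}$. Thus $\pi_X(p)\ne\pi_X(q)$ exactly when the pair crosses $X$. We apply all these notions to maps coordinatewise.

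If $\pi_X\varphi=\pi_X\psi$, we can *glue* the two maps: take $\varphi(j)$ when $\varphi(j)\in X$, and $\psi(j)$ otherwise. The result has the vectors of $\varphi$ on $V\cap X$ and those of $\psi$ on $V\setminus X$. In particular, gluing two solutions gives a solution.

## 4 The trace basis

For $x\in\prod_vL_v$, let $T(x)$ consist of $\varnothing$ and the sets $\{v:x_v(j)=1\}$ for $j\in[m]$. For $\varnothing\in F\subseteq2^V$, define
$$N_F=\#\{x:T(x)\subseteq F\}.$$
In the next lemma, the lists may contain repetitions.

**Lemma 4.1 (Complexity monotonicity).** *The following can be computed in time fixed-parameter tractable in $|H|$.*

1. *$N_F$ for every $F$ with $\varnothing\in F\subseteq P$, given an oracle for the induced trimmed copies of $H$.*
2. *$N_{2^V\setminus\{e\}}$ for every $e\in E$, given an oracle for the trimmed copies or the trimmed homomorphisms of $H$.*

*Proof.* Build a host with one vertex of colour $v$ for each entry of $L_v$. For each coordinate, the entries having a one there form an edge, unless there are none. Inclusion–exclusion over the colours, with trimming, gives the number of colourful copies. The number of colourful trimmed homomorphisms is $\#\mathrm{Aut}(H)$ times the number of colourful trimmed copies.

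Let $P'$ range over the distinct images of $P$ under permutations of $V$. The colourful induced count is $\sum_{P'}\#\{x:T(x)=P'\}$. By inclusion–exclusion, this equals $\sum_Fc(F)N_F$ with
$$c(F)=(-1)^{|P|-|F|}\,\#\{P':F\subseteq P'\}.$$
This coefficient is non-zero for $F\subseteq P$.

The colourful non-induced count is
$$\sum_{P'}\#\{x:T(x)\supseteq P'\}=\sum_{P'}\ \sum_{A\subseteq P'\setminus\{\varnothing\}}(-1)^{|A|}N_{2^V\setminus A}.$$
Here $N_{2^V\setminus\{e\}}$ has the non-zero coefficient $-\#\{P':e\in P'\}$.

It remains to isolate a term of such a sum $\sum_Fc(F)N_F$. Given $F_0$, append one coordinate for each $p\in F_0$, in which all entries of $L_v$ equal $[v\in p]$. This multiplies $N_F$ by $[F_0\subseteq F]$. We thus obtain $\sum_{F\supseteq F_0}c(F)N_F$ for every $F_0$, and Möbius inversion yields each term. ∎

For the converse direction, an *evaluator* for the lists takes integer weights $\omega_v$ supported on $L_v$ and *restrictions* $Q_j\subseteq P$. It returns the sum of $\prod_v\omega_v(\varphi_v)$ over the solutions with $\varphi(j)\in Q_j$ for all $j$.

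**Lemma 4.2.** *The induced trimmed copies of $H$ in $G$ can be counted with $2^{|E|}$ calls to an evaluator. Its lists have size at most $|V(G)|$, and $m=|E(G)|$.*

*Proof.* Let every list be the set of incidence vectors of $G$, and let $n_x$ vertices have vector $x$. If $T(x)=P$, then $x_u=x_v$ exactly when $u$ and $v$ are twins in $H$, that is, lie in the same edges.

For each twin class $K$, give one member the weight $n_x(n_x-1)\cdots(n_x-|K|+1)$ and the others weight one. The total weight of the tuples with $T(x)=P$ is $\#\mathrm{Aut}(H)$ times the desired number. It follows by inclusion–exclusion from the calls with $Q_j=F$ for all $j$, where $\varnothing\in F\subseteq P$. ∎

Isolated vertices of $H$ contribute only one falling factorial, so we delete them in the next section.

## 5 Complexity classification for #IndTrimSub: upper bounds

Fix positive integers $d\ge\operatorname{vc}(H)$ and $\lambda\ge\operatorname{lk}(H)$. All constants in this section depend only on $d$, $\lambda$, and the bound $w$ below.

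### 5.1 Cuts of small entropy

A *sweep* consists of weights $y\colon V\to\mathbb Q_{\ge0}$ and a function $f\colon\Omega\to[0,1]\cap\mathbb Q$ that varies by at most $y(p\triangle q)$ on the support of each pair $p,q$. Its *weight* is $y(V)$.

**Lemma 5.1.** *From a sweep of weight at most $w$, one can compute a chain $Y_1\subseteq\dots\subseteq Y_s$ with $\{f\le1/3\}\subseteq Y_i\subseteq\{f<2/3\}$ and the following property. For every $m$ and every random map $\varphi\colon[m]\to P$ with $\mathbb H(\varphi_v)\le h$ for all $v$,*
$$\min_i\mathbb H(\pi_{Y_i}\varphi)\le Ch,$$
*where $C$ depends only on $d$ and $w$.*

*Proof.* **Labels and cuts.** Take a sufficiently large integer $M\ge|V|$. Replace each $v$ by $\lfloor My(v)\rfloor+1$ copies, called *labels*, and sort the labels by $f$. There are at most $(w+1)M$ of them.

Call a threshold $i/M\in[1/3,2/3)$ *bad* if it lies in a closed interval of some length $\ell\ge1/M$ that contains more than $48(w+1)M\ell$ labels. A minimal cover of the bad thresholds by such intervals covers each point at most twice. Each interval contains at most $2M\ell$ thresholds, so at most $M/12$ thresholds are bad.

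Let $\theta_1<\dots<\theta_s$ be the other thresholds, so that $M/5\le s\le M$. Put $Y_i=\{f\le\theta_i\}$. Set $Y_i=\varnothing$ for $i\le0$ and $Y_i=\Omega$ for $i>s$. The *position* of an element is the least $i$ for which $Y_i$ contains it. The *extent* of a pair is the number of sets $Y_i$ it crosses.

Suppose a difference has $c$ labels. Then $f$ varies by at most $c/M$ on the support, so the extent is at most $2c$. If the extent is positive, these labels lie among $48(w+1)c$ consecutive labels.

**Samples.** A set $S$ of labels is a *$t$-sample* if
$$\bigl|\,t|S\cap D\cap J|-|D\cap J|\,\bigr|\le Bt(1+|J|/t)^{5/6}$$
for every interval $J$ of labels and every $D$ that is the label set of a difference or the set of all labels. Here $B$ is a large constant. The set of all labels is a $1$-sample. Samples have three properties.

- (S1) $|S\cap J|\le(B+1)(1+|J|/t)$.
- (S2) If $S$ misses a difference, then the pair has extent at most $K_0t$, for a constant $K_0$.
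- (S3) Every partition $S=\mathsf E\sqcup\mathsf O$ can be refined to $\mathsf E_0,\mathsf E_1,\mathsf O_0,\mathsf O_1$ so that all four sets $\mathsf E_\alpha\cup\mathsf O_\beta$ are $2t$-samples.

Property (S1) is immediate. For (S2), a missed difference of positive extent satisfies $c\le Bt(1+48(w+1)c/t)^{5/6}$, so $c=O(t)$.

For (S3), apply Lemma A.1 to $\mathsf E$ and to $\mathsf O$. With $u=1+|J|/t$, the error grows by at most $2C_0t((B+1)u)^{5/6}$. The permitted error grows by at least $(2^{1/6}-1)Btu^{5/6}$, which suffices for large $B$.

**The potential.** Let $K_0$ be an integer. At scale $t$, put $T=5K_0t$ and $\xi_j=\pi_{Y_{jT}}\varphi$. The $j$th *window* is $Y_{(j+1)T}\setminus Y_{jT}$. Let $W_j$ be the class of $\varphi$ under the union of $\sim_{Y_{jT}}$ and $\sim_{\Omega\setminus Y_{(j+1)T}}$.

The variable $W_j$ determines $\pi_{Y_i}\varphi$ for $jT\le i\le(j+1)T$. It also determines the vectors of the vertices in its window, and the values $\varphi(i)$ that lie in its window. Together, the $W_j$ determine $\varphi$. Define
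$$\eta=\sum_j\mathbb H(W_j\mid\xi_j),\qquad\mu_r=\sum_j\mathbb I(\xi_j;\xi_{j+r}),\qquad\Psi=t(\mu_1+40\eta).$$
By the chain rule,
$$\eta-\mathbb H(\varphi)=\sum_j\mathbb I(W_{<j};W_j\mid\xi_j).\tag{1}$$

Call $(S,\varphi)$ *$t$-admissible* if $S$ is a $t$-sample, the rows that $\varphi$ can take have distinct traces on $S$, and $\mathbb H(\varphi_v)\le h$ for all labels $v\in S$.

**Claim.** *Every $t$-admissible pair yields a $2t$-admissible pair whose potential is at least as large.*

*Proof of the claim.* Join the laws of the $W_j$ into a Markov chain along the $\xi_j$, and glue. This preserves each individual law and introduces no new rows. It therefore preserves admissibility and $\Psi$. So we may assume that $\eta=\mathbb H(\varphi)$ and that $(\xi_j)$ is a Markov chain.

Let $\mathsf E$ consist of the labels in $S$ whose position is within $T/2$ of an even multiple of $T$. Let $\mathsf O$ be the rest, and apply (S3). Inside entropies, a set of labels stands for the tuple of its vectors.

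Among the rows that $\varphi$ can take, choose one representative for each trace on $\mathsf E_\alpha\cup\mathsf O$. Rounding to these gives a map $\varphi^\alpha$. Round $\varphi^\alpha$ in the same way to its traces on $\mathsf E_\alpha\cup\mathsf O_\beta$, obtaining $\varphi^{\alpha\beta}$. These four maps are $2t$-admissible with their samples.

Suppose two distinct rows of $\varphi$ agree on $\mathsf E_\alpha\cup\mathsf O$. They differ on a label of $\mathsf E$, and by (S2) their extent is at most $2K_0t<T/2$. Hence they cross no $Y_{jT}$ with $j$ odd. Symmetrically, rows that agree on $\mathsf E\cup\mathsf O_\beta$ cross no $Y_{jT}$ with $j$ even. The same holds for rows of $\varphi^\alpha$ that agree on $\mathsf E_\alpha\cup\mathsf O_\beta$. Consequently:

- $\xi_{\rm odd}=(\xi_j)_{j\text{ odd}}$ is a function of $(\mathsf E_\alpha,\mathsf O)$ for each $\alpha$, and is the same for $\varphi$ and $\varphi^\alpha$.
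- $\xi_{\rm even}$ is a function of $(\mathsf E,\mathsf O_\beta)$ for each $\beta$.
- For even $j$, the boundary $\xi_j^\alpha=\pi_{Y_{jT}}\varphi^\alpha$ equals $\pi_{Y_{jT}}\varphi^{\alpha\beta}$.

Let $\eta^\alpha$ and $\eta^{\alpha\beta}$ be the values of $\eta$ for these maps at scale $2t$, and put
$$\Gamma=\sum_{\alpha,\beta}\eta^{\alpha\beta}-2\eta,\qquad\delta^\alpha=\eta^\alpha-\mathbb H(\varphi^\alpha),\qquad\mu^\alpha=\sum_{j\text{ even}}\mathbb I(\xi^\alpha_j;\xi^\alpha_{j+2}).$$
We show that the gain $\Gamma$ pays for any loss in $\mu_1$.

*Step 1: $\mu_1-\mu_5\le16\Gamma$.* We have $\eta^{\alpha\beta}\ge\mathbb H(\mathsf E_\alpha,\mathsf O_\beta)$. Submodularity gives
$$\sum_{\alpha,\beta}\mathbb H(\mathsf E_\alpha,\mathsf O_\beta)\ \ge\ \sum_\alpha\bigl(\mathbb H(\mathsf E_\alpha,\mathsf O)+\mathbb H(\mathsf E_\alpha)\bigr)\ \ge\ 2\eta+\mathbb I(\mathsf E;\mathsf O)+\mathbb I(\mathsf E_0;\mathsf E_1\mid\mathsf O).\tag{2}$$
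The outer inequality also holds with $\mathsf E$ and $\mathsf O$ exchanged. By the functional dependencies above,
$$\begin{aligned}\mathbb I(\xi_{\rm even};\xi_{\rm odd})&\le\mathbb I(\mathsf E;\mathsf O)+\mathbb H(\xi_{\rm even}\mid\mathsf E)+\mathbb H(\xi_{\rm odd}\mid\mathsf O)\\&\le\mathbb I(\mathsf E;\mathsf O)+\mathbb I(\mathsf O_0;\mathsf O_1\mid\mathsf E)+\mathbb I(\mathsf E_0;\mathsf E_1\mid\mathsf O)\le2\Gamma.\end{aligned}$$
Put $a_j=\mathbb I(\xi_j;\xi_{j+1}\mid\xi_{j-1})$. By the chain rule and the Markov property, the sum of the $a_j$ over either parity is at most $\mathbb I(\xi_{\rm even};\xi_{\rm odd})$. By data processing, for $r\ge1$,
$$\mu_r-\mu_{r+1}=\sum_j\mathbb I(\xi_j;\xi_{j+r}\mid\xi_{j-1})\le\sum_ja_j\le4\Gamma.$$

*Step 2: $\delta^\alpha\le\Gamma$.* Fix $\alpha$ and a window at scale $2t$. Let $W,W^0,W^1$ be its variables for $\varphi^\alpha,\varphi^{\alpha0},\varphi^{\alpha1}$. Let $U$ consist of the two boundaries of the window and the vectors of $\mathsf E_\alpha$ inside it. Each of $W^0$ and $W^1$ determines $U$.

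Together, $W^0$ and $W^1$ determine $W$. Indeed, the class of a row outside the window is given by the boundaries. A row inside the window is rounded to rows inside the window, and its two roundings reveal its trace on $\mathsf E_\alpha\cup\mathsf O$.

Hence $\mathbb H(W^0)+\mathbb H(W^1)\ge\mathbb H(W)+\mathbb H(U)$. Condition on the left boundary and sum over the windows to get
$$\eta^{\alpha0}+\eta^{\alpha1}\ge\eta^\alpha+\mathbb H(\mathsf E_\alpha)=\delta^\alpha+\mathbb H(\mathsf E_\alpha,\mathsf O)+\mathbb H(\mathsf E_\alpha).$$
Now (2) gives $\delta^0+\delta^1\le\Gamma$, and both terms are non-negative.

*Step 3: $\mu_5\le2\mu^\alpha+4\delta^\alpha$.* For even $j$, let $\delta_j$ be the term of (1), for $\varphi^\alpha$ at scale $2t$, that belongs to the cut $Y_{jT}$. The variable $\xi_{j-1}$ is determined by the window of $\varphi^\alpha$ ending at that cut. The variable $\xi_{j+3}$ is determined by the window starting at $Y_{(j+2)T}$. Therefore
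$$\mathbb I(\xi_{j-1};\xi_{j+3})\le\mathbb I(\xi_{j-1};\xi^\alpha_{j+2})+\delta_{j+2}\le\mathbb I(\xi^\alpha_j;\xi^\alpha_{j+2})+\delta_j+\delta_{j+2}.$$
Every interval $[i,i+5]$ contains an interval $[j-1,j+3]$ with $j$ even, and each of the latter is used twice. Data processing completes the step.

The three steps give $\mu_1\le2\mu^\alpha+20\Gamma$. So the average of the four new potentials is
$$t\bigl(\mu^0+\mu^1+40\eta+20\Gamma\bigr)\ge t(\mu_1+40\eta).$$
This proves the claim.

Start with all labels at $t=1$. Since $\eta\ge\sum_j\mathbb H(\xi_{j+1}\mid\xi_j)$, the initial potential is at least $\sum_j\mathbb H(\xi_j)$. This sum includes $\Omega(M)$ cuts of the chain.

Apply the claim until $T>s$. Then all $\xi_j$ are constant, and (S1) bounds the potential by $40t|S|h=O(Mh)$. Hence some cut has entropy $O(h)$. ∎

### 5.2 A recursion tree for the pattern

A *region* is a single vertex or a union of supports whose intersection graph is connected. Given weights $y$, let $\operatorname{dist}_y$ be the shortest-chain distance on $\Omega$. Here consecutive supports in a chain must intersect, and the support of $p,q$ costs $y(p\triangle q)$. A minimal chain covers each vertex at most twice. So a region $Z$ has diameter at most $2y(Z\cap V)$.

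**Lemma 5.2.** *For every $g$ there is $K$ such that the following holds. Take $K$ regions, formed by one family of pairwise disjoint regions and one family of distinct single vertices. Then some sweep of weight at most $27\lambda$ has $f=0$ on $g$ of the regions and $f=1$ on $g$ others.*

*Proof.* Pick a vertex in each region. This gives a set $U$ of at least $K/2$ vertices. Keep one region for each of them.

Apply Lemma 3.1 and the minimax theorem to the flows of mass $9/10$ whose marginal is at most the uniform measure on $U^2$. We obtain weights $y$ with $y(V)=9\lambda$ such that $\int y(R)\ge1$ for each of these flows. Thus, for at least a tenth of the pairs in $U^2$, every route containing the pair has weight at least one.

Distinct vertices forming such a pair are at distance at least one. To see this, note that the differences along a chain form a route. If consecutive pairs $p,q$ and $p,q'$ share no vertex, then the union of their differences is itself the difference $q\triangle q'$.

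For large $K$, we therefore find two subsets of $U$, each of size $g+54\lambda$, at distance at least one from each other. At most $54\lambda$ regions have diameter at least $1/3$; discard them. Two groups of $g$ regions remain at distance at least $1/3$. Let $f$ be three times the distance from the first group, truncated at one, and use the weights $3y$. ∎

Put $w=27\lambda$. By the $\varepsilon$-net theorem, for every sweep of weight at most $w$, some set of at most $n_0$ vertices meets all differences of weight at least $1/24$. Let $g=n_0+96w+1$, and take $K$ from Lemma 5.2.

We construct a tree. Each node has a *piece* $X\subseteq\Omega$ and at most $K$ *guards*, of two kinds.

- A *vertex guard* $v$ has region $\{v\}$. It covers the pairs with $v\in p\triangle q$.
- A *cut guard* has a region and a set of pairs. It covers those pairs in its set whose support meets its region.

We maintain two invariants. Every pair crossing $X$ is covered. The regions of the cut guards are disjoint from each other and from $X$.

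The root has piece $\Omega$ and no guards. A node whose piece contains no vertex is a leaf. Every other node is of one of the following types.

**Peeling nodes.** If there are fewer than $K$ guards, choose $v\in X\cap V$. The only child has piece $X\setminus\{v\}$ and the additional vertex guard $v$. The invariants are preserved.

**Sweep nodes.** If there are $K$ guards, apply Lemma 5.2 to their regions. Take the chain $(Y_i)$ from Lemma 5.1, and a set $N$ of at most $n_0$ vertices meeting all differences of weight at least $1/24$. For $i\in[s]$, define:

- $A_i$, the elements of $X\cap Y_i$ that have $f\le1/4$ or are connected to such an element by supports inside $X\cap Y_i$;
- $X_i$, the elements of $X\setminus A_i$ that have $f\ge3/4$ or are connected to such an element by supports inside $X\setminus A_i$;
- $\mathcal S_i$, the pairs with support inside $X$ that cross $X_i$.

The sets $A_i$ increase and the sets $X_i$ decrease. A pair in $\mathcal S_i$ meets $A_i$, as otherwise its support would lie in $X_i$. Its support does not lie in $Y_i$, as otherwise it would lie in $A_i$. Hence
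$$\text{every pair in }\mathcal S_i\text{ meets }A_i,\text{ meets }X_i,\text{ and crosses }Y_i.\tag{3}$$

Split $A_i$ and $X_i$ into components under the supports they contain. Call a component *long* if $f$ varies on it by at least $1/24$. A long component has weight at least $1/48$, so each of the two sets has at most $48w$ long components. If a pair in $\mathcal S_i$ is missed by $N$, then (3) shows that $7/24<f<17/24$ on its support. It therefore meets a long component of $A_i$ and a long component of $X_i$.

Put $X_0=X$ and $X_{s+1}=\varnothing$. For all $0\le i<i'\le s+1$ except $(i,i')=(0,s+1)$, create a child with piece $X_i\setminus X_{i'}$. Change its guards as follows.

1. If $i\ge1$, remove the $g$ guards on which $f=0$. Otherwise, remove the $g$ guards on which $f=1$.
2. Add the vertices of $N$ as vertex guards.
3. If $i\ge1$, add the long components of $A_i$, each with the pair set $\mathcal S_i$.
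4. If $i'\le s$, add the long components of $X_{i'}$, each with the pair set $\mathcal S_{i'}$.

The child has fewer than $K$ guards, and the disjointness invariant holds. Consider a pair crossing the new piece. If its support lies in $X$, it belongs to $\mathcal S_i$ or $\mathcal S_{i'}$, and is covered. Otherwise it crosses $X$ and was covered before. If that guard was removed, then $f$ varies by at least $1/4$ on the support, and $N$ covers the pair.

The size of the piece and the number of guards decrease lexicographically. So the tree is finite, and it is computable from $H$.

### 5.3 The algorithm

Let all lists have size at most $n$, where $n\ge2$. In this subsection, *efficient* means time $f_0(|H|)\cdot(nm)^{O(1)}$ for a computable function $f_0$. A *counter* is an oracle for the number of solutions under arbitrary restrictions $Q_j$. By fixing coordinates one at a time, a counter can also find such a solution.

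**Lemma 5.3.** *Given a counter and a chain from Lemma 5.1, one can efficiently compute tables $\mathcal T_i$ of size at most $\tau=n^{2C}(|V|\log_2n+1)$ such that every solution has $\pi_{Y_i}\varphi\in\mathcal T_i$ for some $i$.*

*Proof.* Start with empty tables, and let $\varphi$ be uniform on the solutions not yet covered. By Lemma 5.1, some $\pi_{Y_i}\varphi$ has entropy at most $C\log_2n$. By Markov's inequality, its values of probability at least $n^{-2C}$ carry at least half of the mass. Add all such values to $\mathcal T_i$, for every $i$, and repeat. There are at most $n^{|V|}$ solutions, so the size bound follows.

These values can be found coordinate by coordinate, since at most $n^{2C}$ prefixes of each length have the required probability. It thus suffices to count uncovered solutions under restrictions.

By inclusion–exclusion, this reduces to counting the restricted solutions that lie in the tables at given indices $i_1<\dots<i_\ell$. Write $N(\cdot)$ for the number of restricted solutions with prescribed boundary values. Gluing preserves restrictions, so the two sides of a cut can be chosen independently once its value is fixed. Hence
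$$N(u_1,\dots,u_\ell)=N(u_1)\prod_{k<\ell}\frac{N(u_k,u_{k+1})}{N(u_k)},$$
where the product is zero if a denominator vanishes. The counter supplies every factor. The sum over all table entries is then a product of small matrices. ∎

**Lemma 5.4.** *Given a counter, one can efficiently build an evaluator that runs efficiently and does not use the counter.*

*Proof.* Assume there is a solution, as otherwise the evaluator returns zero. Compute tables for every sweep node.

**Colours.** At a sweep node with piece $X$, let $\approx_i$ be the union of $\sim_{X_i}$ and $\sim_{X\setminus X_i}$. Say that $\psi$ has *colour* $u\in\mathcal T_i$ at $i$ if $\psi\approx_i\psi'$ for some map $\psi'$ with $\pi_{Y_i}\psi'=u$. Having a given colour is a coordinatewise restriction, and is invariant under $\approx_i$. Every solution has a colour at some $i$. Moreover,
$$\text{if }\psi,\chi\text{ share a colour at }i,\text{ then no pair }\psi(j),\chi(j)\text{ lies in }\mathcal S_i.\tag{4}$$
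Otherwise the pair $\psi'(j),\chi'(j)$ would lie in $\mathcal S_i$ too, and would cross $Y_i$ by (3).

Call a solution *fit* for a node if it has a colour at the cut of each of the node's cut guards. The piece $X$ lies on one side of each of these cuts, so fitness of solutions is invariant under $\sim_X$. By (4) and the covering invariant, one colour per cut guard and one vector per vertex guard determine $\pi_X\varphi$. So the fit solutions have at most $(n+\tau)^K$ boundary values.

**Representatives.** Working from the root, we store at each node a set of fit solutions with distinct boundary values. At the root we store any solution. For each stored $\varphi$, search for a solution $\psi\sim_X\varphi$ as follows.

- At a peeling node, search with $\psi_v=x$, once for each $x\in L_v$.
- At a sweep node, search once for each child and each choice of colours at its one or two ends.

Each solution found is fit for the corresponding child. Store it there if its boundary value is new, and record the results of all searches.

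**Evaluation.** Given weights and restrictions, define
$$\operatorname{val}_X(\varphi)=\sum_{\psi\sim_X\varphi}\ \prod_{v\in X\cap V}\omega_v(\psi_v)\prod_{j:\,\psi(j)\in X}[\psi(j)\in Q_j].$$
This depends only on $\pi_X\varphi$, and its value at the root is the answer. If $\varphi$ is a solution, only solutions contribute. We compute it for all stored solutions, starting at the leaves.

At a leaf the sum has one term. At a peeling node it equals $\sum_x\omega_v(x)\operatorname{val}_{X\setminus\{v\}}(\psi^x)$, where $\psi^x$ ranges over the solutions found.

At a sweep node, inclusion–exclusion gives
$$\operatorname{val}_X(\varphi)=\sum_{\varnothing\ne I\subseteq[s]}(-1)^{|I|+1}\operatorname{val}_I,$$
where $\operatorname{val}_I$ counts only the solutions having a colour at every $i\in I$. Group these by their sequence of $\approx_i$-classes for $i\in I$. By (4), at most $\tau$ classes occur for each $i$.

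By gluing along the sets $X_i$, a sequence occurs exactly when each class, and each two consecutive classes, are realised by a solution $\psi\sim_X\varphi$. The searches have recorded this.

The cuts in $I$ divide $X$ into pieces of children. The maps with a given sequence arise from any one of them by independent changes within these pieces. Their total weight is therefore the product of the children's values. The boundary value of each child is determined by $\varphi$ and the adjacent classes, and has a stored representative. So $\operatorname{val}_I$ is a product of matrices of dimension at most $\tau$. ∎

**Proof of Main Theorem 1: upper bounds.** By Lemma 4.2, it suffices to build an evaluator. Let $\mathcal I_j$ be the instance whose lists are truncated to their first $j$ coordinates. An evaluator for $\mathcal I_0$ is trivial.

An evaluator for $\mathcal I_j$ gives a counter for $\mathcal I_{j+1}$. For each permitted last row $p$, let $\omega_v(x)$ indicate whether $x$ extended by $[v\in p]$ lies in the list of $\mathcal I_{j+1}$, and add up the results. Lemma 5.4 turns this counter into an evaluator for $\mathcal I_{j+1}$.

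The running time of the new evaluator does not depend on that of the old one. After $m$ efficient steps we are done. ∎

## 6 Complexity classification for #IndTrimSub: lower bounds

By Lemma 4.1, it suffices to encode a hard problem in $N_F$ for some $F$ with $\varnothing\in F\subseteq P$.

### 6.1 Routing a grid

**Lemma 6.1.** *Suppose $\operatorname{lk}(H)\ge2k^2$. There are a vertex $a_i$ of $H$ for each vertex $i$ of the $k\times k$ grid, and a random route $R_{ij}\ni a_i,a_j$ for each grid edge $ij$, such that $\sum_{ij}\Pr[v\in R_{ij}]\le72$ for all $v$.*

*Proof.* Let $\Pi$ be an optimal flow with marginal $\nu\times\nu$, and put $\gamma=1/\operatorname{lk}(H)$. For each $i$ in turn, remove mass $\gamma/9$ of triples whose routes share a vertex $a_i$. The remaining mass stays above $9/10$, so Lemma 3.1 always supplies such a vertex. Normalise the removed parts to distributions $\Pi_i$. Then $\sum_i\Pi_i\le(9/\gamma)\Pi$.

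Draw $(a,b,R)$ from $\Pi_i$. Then draw $(a,c,R')$ from $\Pi$ conditioned on its first entry being $a$. The route $R_i=R\cup R'$ contains $a_i$ and $c$, and $c$ has law $\nu$. Also, $\sum_i\Pr[v\in R_i]\le18$.

For a grid edge $ij$, couple $R_i$ and $R_j$ to have the same $c$, and take their union. The grid has maximum degree at most four. ∎

### 6.2 Removing products

A *face* of $F\subseteq P$ is the set of rows of $F$ that agree with a given row of $F$ outside a given vertex set. A vertex is *active* if it is not constant on the face.

A face *splits* across a bipartition of $V$ if it is the product of its traces on the two sides. Its sub-faces then split as well. It is *decomposable* if it splits with active vertices on both sides.

A face is *tight* if it has two or three rows, two of which differ on all active vertices. Tight faces are indecomposable. A *path* from $a$ to $b$ is a sequence of faces in which consecutive faces share an active vertex, $a$ is active in the first, and $b$ is active in the last. It is *tight* if all its faces are.

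**Lemma 6.2.**

1. *Any two active vertices of an indecomposable face are joined by a tight path of sub-faces.*
2. *Deleting one row from a decomposable face leaves an indecomposable face with the same active vertices.*

*Proof.* (1) A face with one active vertex is tight. For the general case, it suffices to show that a face which does not split across a bipartition has a tight sub-face active on both sides.

Take a minimal sub-face that does not split, and view it as a bipartite graph between its left and right traces. Fixing an active left vertex leaves a complete bipartite graph. So the neighbourhood of a left trace depends only on the value of that vertex. The two possible neighbourhoods differ, since the graph is not complete.

It follows that all active left vertices partition the left traces in the same way, so there are exactly two left traces. Likewise there are two right traces. The sub-face consists of two or three of the four combinations, and is tight.

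(2) Write the face as $\Phi_1\times\Phi_2$ with $|\Phi_1|,|\Phi_2|\ge2$. After the deletion, a full copy of each factor survives as a sub-face. So the active vertices are unchanged. If the remainder split across a bipartition with active vertices on both sides, then both factors would split, and so would the original face. But a product of two sets of size at least two, minus one element, is not a product. ∎

For a weighted family of paths, the *load* of $v$ is the total weight of the paths on which $v$ is active somewhere.

**Lemma 6.3.** *Let $\operatorname{vc}(H)\le d$, and take a weighted family of routes with designated ends and loads at most $\kappa$. For some $F$ with $\varnothing\in F\subseteq P$, each route can be replaced by a distribution on tight paths of $F$ with the same ends, so that all loads are at most $21^{2d}\kappa$.*

*Proof.* Say that a face has *level* $j$ if it has at least $2^{j-1}+2$ traces on some $j$ vertices. Every decomposable face has level $2$. By the Sauer–Shelah bound, no face has level $2d+1$.

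Start with $F=P$. Each difference is the active set of a face, so routes give paths of faces. We always expand indecomposable faces by Lemma 6.2(1). We also shorten paths so that each vertex is active in at most two faces of any path. Neither operation increases loads.

For $j=2,\dots,2d$, we perform a round. Initially, all decomposable faces on the paths have level $j$; call their occurrences *old*. We eliminate the old occurrences, create only tight faces and decomposable faces of level $j+1$, and multiply the load bound by at most $21$. After the last round, all paths are tight.

Let $\kappa$ be the load bound at the start of a round. For faces $\Phi,\Theta$ containing a row $z$, let $\langle\Phi,\Theta\rangle$ be the face of rows that agree with $z$ outside their two active sets. An occurrence of a tight face $\Theta\ni z$ is an *anchor at $z$* if $\langle\Phi,\Theta\rangle$ is indecomposable for every old $\Phi\ni z$. Let $o(z)$ be the total weight of the old occurrences containing $z$, and let $a(z)$ be that of the anchors at $z$.

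**Deletions.** While some $z\ne\varnothing$ has $o(z)>0$ and $a(z)\le o(z)$, delete it from $F$. Repair the faces containing $z$ as follows.

- A decomposable face becomes indecomposable by Lemma 6.2(2), and is expanded.
- If a tight face $\Theta$ is not an anchor, then some $\langle\Phi,\Theta\rangle$ is decomposable. The active vertices of $\Theta$ lie on one side of the split. Changing the trace on the other side gives a tight copy of $\Theta$ that avoids $z$ and has the same active vertices. Use this copy.
- For an anchor $\Theta$, choose an old occurrence $\Phi\ni z$ at random in proportion to its weight. Replace $\Theta$ by $\Phi'=\langle\Phi,\Theta\rangle\setminus\{z\}$.

We check the last repair. The face $\Phi$ contains two rows that differ from $z$ on disjoint non-empty sets. Hence, on any given vertex, some surviving row agrees with $z$. So all active vertices of $\Theta$ remain active in $\Phi'$.

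If $\Phi'$ is indecomposable, expand it. Otherwise, the indecomposable sub-face $\Phi\setminus\{z\}$ is active on only one side of a split of $\Phi'$. This sub-face has at least $2^{j-1}+1$ traces on $j$ vertices, all of which are therefore active in it. An active vertex from the other side doubles the number of traces. So $\Phi'$ has level $j+1$.

Only the last repair adds load. Since $a(z)\le o(z)$, the load added at $v$ is at most the weight of the old occurrences through $z$ in which $v$ is active. These occurrences cease to be old. All deletions together thus add at most $2\kappa$, and the loads are now at most $3\kappa$.

**Bypasses.** For each remaining old occurrence $\Phi$, choose a row $z\in\Phi\setminus\{\varnothing\}$. We have $a(z)>o(z)$. Choose an anchor $\Theta$ at $z$ in proportion to its weight, and replace $\Phi$ by the indecomposable face $\langle\Phi,\Theta\rangle$. Make all these replacements simultaneously, and then expand.

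An anchor is chosen with total weight at most its own at each of its at most three rows. The added load is therefore at most $3\cdot2\cdot3\kappa$. The final bound is $21\kappa$. ∎

### 6.3 The reductions

**Proof of Main Theorem 1: lower bounds.** Let $G$ be an input graph with $n$ vertices, encoded by $\ell=\lceil\log_2n\rceil$ bits each.

**Case 1: $\operatorname{vc}(\mathcal H)=\infty$.** We count $k$-cliques. Find $H\in\mathcal H$ whose rows shatter $1+k+\binom k2$ vertices, named $0$, $i$, and $ij$ for $1\le i<j\le k$.

Consider the $0/1$ assignments to these vertices in which $ij$ copies $i$ when vertex $0$ has value zero, and copies $j$ when it has value one. Let $F$ contain one row for each such assignment, with $\varnothing$ for the zero assignment. Use $m=2\ell$ and the lists
$$L_0=\{0^\ell1^\ell\},\qquad L_i=\{(u,u):u\in V(G)\},\qquad L_{ij}=\{(u,u'):uu'\in E(G)\}.$$
All other lists equal $\{0,1\}^m$, which has size at most $4n^2$. Then $N_F$ is $k!$ times the number of $k$-cliques.

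**Case 2: $\operatorname{vc}(\mathcal H)\le d$ and $\operatorname{lk}(\mathcal H)=\infty$.** We count homomorphisms from the $k\times k$ grid to $G$, for $k\ge2$. Lemmas 6.1 and 6.3 give $H\in\mathcal H$, a set $F$, vertices $a_i$, and a random tight path from $a_i$ to $a_j$ for each grid edge. All loads are at most $\kappa=72\cdot21^{2d}$. These objects can be found by enumeration and linear programming, in time depending only on $k$.

For each grid edge $ij$, introduce $2\ell$ bits to encode the images of $i$ and $j$. Distribute them among the tight paths for $ij$, giving a path of probability $\rho$ at most $\lceil2\ell\rho\rceil$ bits. A vertex *sees* a bit if it is active on the bit's path. Each vertex sees at most $2\kappa\ell+O_k(1)$ bits.

For each bit and each face on its path, introduce two coordinates. Let $p,q$ be the rows of the face that differ on all active vertices. The *intended* values of the two coordinates are $(p,q)$ if the bit is zero, and $(q,p)$ if it is one.

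The vector of $v$ under an intended map depends only on the bits that $v$ sees. Let $L_v$ be the set of these vectors. For $v=a_i$, keep only the assignments in which the grid edges at $i$ encode edges of $G$ and agree on the image of $i$. All lists have size $O_k(n^{2\kappa})$, and can be written down in polynomial time for fixed $k$, with an exponent independent of $k$.

Consider any solution with values in $F$, and the two coordinates belonging to a face. The lists of the inactive vertices force both values into the face. The lists of the active vertices force the two values to differ on all active vertices. As the face is tight, they are $(p,q)$ or $(q,p)$.

Consecutive faces share an active vertex, whose list forces them to carry the same bit. So every solution is intended, and $N_F$ equals the number of homomorphisms from the grid to $G$.

In both cases, Lemma 4.1 completes the reduction. ∎

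## 7 Trimmed homomorphisms and non-induced copies

**Proof of Main Theorem 2.** An edgeless pattern on $k$ vertices has $\binom nk$ trimmed copies and $n^k$ trimmed homomorphisms in a host with $n$ vertices. Patterns of bounded size are handled by brute force.

For hardness, we count the dominating sets of size $k$ in a graph with vertex set $[m]$. Find $H\in\mathcal H$ with at least $k$ vertices and an edge $e$. For $r\le k$, select $r$ vertices of $H$.

A selected vertex $v$ has one list entry for each $u\in[m]$. In coordinate $j$, this entry differs from $[v\in e]$ exactly when $u$ dominates $j$. Every other vertex $v$ has one entry, which equals $[v\in e]$ in all coordinates.

A coordinate has trace $e$ exactly when it is undominated. Hence $N_{2^V\setminus\{e\}}$ counts the dominating $r$-tuples, and Lemma 4.1 computes it from either oracle. The counts for $r=1,\dots,k$ form a triangular linear system in the numbers of dominating sets of sizes $1,\dots,k$. ∎

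## Appendix A. On balanced halving

Halving by low-discrepancy colourings is a standard technique [Mat99]. We need a version whose error depends only on the length of an interval.

**Lemma A.1.** *Let $\mathcal D$ be a set system on a finite ordered set, with at most $(k+1)^b$ traces on any $k$ points. There is a colouring $\chi$ with values $\pm1$ such that*
$$\Bigl|\sum_{x\in D\cap J}\chi(x)\Bigr|\le C_0|J|^{5/6}$$
*for all $D\in\mathcal D$ and all intervals $J$, where $C_0$ depends only on $b$.*

*Proof.* Put $\ell_j=2^{2^j}$. Divide the order into blocks of length $\ell_j$, allowing a shorter last block. Each block of level $j+1$ consists of at most $\ell_j$ blocks of level $j$.

Suppose that all sums over sets $D\cap J$ inside a level-$j$ block have absolute value at most $c_j$. We may take $c_0=2$. Multiply each level-$j$ block by an independent random sign. This preserves the bounds at levels up to $j$.

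A block of level $j+1$ contains $\ell_j^{O(b)}$ distinct sets $D\cap J$. By Hoeffding's inequality and a union bound, its signs can be chosen so that
$$c_{j+1}=O\bigl(c_j\sqrt{b\,\ell_j\log\ell_j}\bigr).$$
By induction, $c_j=O_b(\ell_j^{2/3})$.

If $\ell_j\le|J|<\ell_j^2$, then $J$ meets at most $3|J|/\ell_j$ blocks of level $j$. The sum is therefore $O_b(|J|\ell_j^{-1/3})=O_b(|J|^{5/6})$. ∎
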